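\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\G{{\mathcal G}}
\def\vol{\mathrm{vol}}
\def\dv{\operatorname{div}}
\def\sltwo{\mathfrak{sl}(2,\CC)}

\begin{document}

\title[Uniformization of holomorphic metrics]{A direct proof of the uniformization of holomorphic Riemannian metrics on compact complex 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Dumitrescu and Zeghib: a compact complex 3-manifold with a holomorphic Riemannian metric has a finite unramified cover carrying such a metric of constant sectional curvature. The main tools are moving frames and Stokes' formula. Local homogeneity of the metric, which was an input of the original proof, is obtained along the way.
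\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complex manifold. A {\it holomorphic Riemannian metric} on $M$ is a symmetric, $\CC$-bilinear, non-degenerate form $g$ on $TM$ which depends holomorphically on the point. The usual formulas attach to $g$ a holomorphic Levi-Civita connection $\nabla$ and a curvature tensor. The germs at a point of holomorphic vector fields preserving $g$ form the {\it Killing algebra} $\G$.

Complex tori carry such metrics, and so do all compact quotients of complex Lie groups by lattices. Compact examples are nevertheless scarce. In dimension $3$, Dumitrescu and Zeghib proved the following.

\begin{theorem}[\cite{DZ}]\label{uniformization}
Let $M$ be a compact connected complex $3$-manifold with a holomorphic Riemannian metric $g$. Then some finite unramified cover of $M$ carries a holomorphic Riemannian metric of constant sectional curvature.
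\end{theorem}

Their starting point is Dumitrescu's theorem \cite{D2} that $g$ is locally homogeneous. Combined with it, their main result reads as follows. Here $Heis$ is the complex Heisenberg group, and $SOL=\CC\ltimes\CC^2$, where $\CC$ acts by $\mathrm{diag}(e^t,e^{-t})$.

\begin{theorem}[\cite{D2,DZ}]\label{killing}
For $(M,g)$ as above, $g$ is locally homogeneous. Moreover:

(i) If $\G$ has a non-trivial semi-simple part, then $M$ itself carries a $\G$-invariant holomorphic Riemannian metric of constant sectional curvature.

(ii) If $\G$ is solvable, then $M$ has a finite unramified cover $\Gamma\backslash G$, with $\Gamma$ a lattice in $G=Heis$ or $G=SOL$, and $g$ lifts to a left invariant metric on $G$.
\end{theorem}

The purpose of this article is to prove both theorems directly, without using any result of \cite{D2} or \cite{DZ}. We deduce them from the following reformulation, which does not mention $\G$.

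\begin{theorem}\label{trichotomy}
For $(M,g)$ as above, at least one of the following holds:

(a) $g$ has constant sectional curvature;

(b) $g$ is locally isometric to a left invariant metric on $SL(2,\CC)$;

(c) $M$ has a finite unramified cover $\Gamma\backslash G$, with $\Gamma$ a lattice in $G=Heis$ or $G=SOL$, and $g$ lifts to a left invariant metric on $G$.
\end{theorem}

\subsection{Completeness}
It is asked in \cite{DZ} whether compact manifolds of constant curvature are complete. We do not address this question. The only completeness statement we need is the elementary Lemma~\ref{complete}.

\subsubsection*{Comparison with \cite{DZ}}
The original proof relies on \cite{D2}, and through it on Gromov's theory of rigid structures. It classifies the $4$-dimensional Killing algebras, and then studies compact manifolds for each model. This requires transversely homogeneous foliations, Zariski closures of holonomy groups, Ma\~n\'e's theorem on quasi-Anosov systems, Ghys's classification of holomorphic Anosov flows \cite{Gh2}, and the classification of holomorphic Riemannian surfaces \cite{D1}.

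Here \cite{D2} is replaced by one statement on line bundles (Proposition~\ref{torsion}). The classification of Killing algebras is replaced by two small systems of structure equations, the study of holonomy groups by a second order linear differential equation, and the hyperbolic dynamics by one integration by parts. Besides basic complex analysis and Lie theory, we quote two textbook facts, both in \S\ref{heisenberg}: isometry groups act properly, and a compact complex surface satisfies Noether's formula and $h^{1,0}\geq h^{0,1}-1$.

Several ideas come from \cite{DZ}: the adapted bases, the division into a unipotent and a semi-simple case, the vanishing of divergences, the proof of completeness one direction at a time, and the passage to the quotient surface by an elliptic curve.

\subsubsection*{Related works}
Tensors with values in the powers of an isotropic line, and the fibrations over curves that they produce, are central in \cite{D1,D2}. The result of \cite{D2} applies to all geometric structures of affine type on $M$; we recover it only for the metric. In higher dimension local homogeneity is conjectured in \cite{BD}.

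The foliations of \S\ref{lines} are complex analogues of those of Kundt spacetimes, which appear in the study of Lorentz $3$-manifolds with constant curvature invariants \cite{CHP}. The local model of \S\ref{planewaves} is a complexified homogeneous plane wave \cite{BO}. Compact quotients of real plane waves are studied in \cite{KO,ABZ}, also through the action of the Heisenberg group on the leaves. In \S\ref{semisimple}, the use of the curvature of an invariant line bundle is modelled on Ghys's work on Anosov flows (see \cite{Gh2}), and the use of properness on Zeghib's work on Lorentz Killing fields \cite{Ze}.

\subsection{Plan of the proof}
Parallelizable manifolds are dealt with in \S\ref{examples}. In \S\ref{ricci} we observe that, unless the curvature is constant, the Ricci tensor provides either a unit vector field or an isotropic line bundle whose square has a section. This section might have zeros, and \S\ref{lines} shows that it has none. We are left with an isotropic vector field (\S\ref{unipotent}) or a unit vector field (\S\ref{semisimple}). In each case the structure equations have constant coefficients. They give (a) or (b), except for one solvable geometry, where we show that a finite cover of $M$ is parallelizable.

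From now on $(M,g)$ is as in Theorem~\ref{uniformization}. Covers are connected and unramified, and $H^0$ denotes holomorphic sections over $M$. Vector fields are holomorphic unless otherwise stated, and a {\it unit} vector field is one with $g(E,E)=1$.

\section{Examples}\label{examples}

\subsection*{Constant curvature}
The flat model is $\CC^3$. The curved model is $SL(2,\CC)$ with the bi-invariant metric given by its Killing form: this metric is Einstein, which in dimension $3$ means that its curvature is constant. The Killing algebra of a metric of constant curvature is transitive and contains the isotropy algebra $\mathfrak{so}(3,\CC)\simeq\sltwo$.

\subsection*{Homogeneous spaces}
The next proposition is classical; its first part is Wang's theorem \cite{Wa}.

\begin{proposition}\label{wang}
If $TM$ is holomorphically trivial, then $M=\Gamma\backslash G$, where $\Gamma$ is a lattice in one of the groups $\CC^3$, $Heis$, $SOL$, $SL(2,\CC)$, and $g$ lifts to a left invariant metric. Each of these groups has a left invariant metric of constant curvature.
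\end{proposition}

\begin{proof}
In a global holomorphic frame, the brackets and the metric have holomorphic, hence constant, coefficients. The fields of the frame are complete, so they integrate to a transitive, locally free right action of a simply connected Lie group $G$. Having a lattice, $G$ is unimodular, and the four groups listed are the simply connected unimodular complex Lie groups of dimension $3$.

It remains to give flat metrics on $SOL$ and $Heis$. In suitable coordinates, these groups have the invariant coframes $(du,e^u dx,e^{-u}dv)$ and $(du,dx,dv-u\,dx)$. Take respectively
\begin{gather*}
du^2+2(e^udx)(e^{-u}dv)=du^2+2\,dx\,dv,\\
2\,du\,(dv-u\,dx)+dx^2=2\,du\,d(v-u^3/6)+\big(d(x-u^2/2)\big)^2.\qedhere
\end{gather*}
\end{proof}

In particular, Theorem~\ref{trichotomy} holds if a finite cover of $M$ is parallelizable.

\subsection*{Nonstandard examples}
Ghys \cite{Gh1} deformed the quotients $\Gamma\backslash SL(2,\CC)$ by letting $\Gamma$ act on both sides. The resulting manifolds have metrics of constant curvature, and in general no parallelizable finite cover. This is why (a) and (b) are local statements.

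\section{Geometry of the Ricci tensor}\label{ricci}

\subsection{Volume}
The following remark will be used many times.

\begin{lemma}\label{stokes}
Let $\Omega$ be a holomorphic volume form on a compact connected complex manifold. If $\lambda\Omega=d\psi$, with $\lambda\in\CC$ and $\psi$ a smooth form, then $\lambda=0$. In particular, holomorphic vector fields have zero divergence.
\end{lemma}

\begin{proof}
We have $\lambda\int\Omega\wedge\overline\Omega=\int d(\psi\wedge\overline\Omega)=0$. The divergence of a vector field $Y$ is holomorphic, hence constant, and $(\dv Y)\,\Omega=d(\iota_Y\Omega)$.
\end{proof}

\subsection{Adapted frames}
Theorem~\ref{trichotomy} may be proved on any finite cover of $M$. After passing to a double cover if necessary, $M$ has a parallel holomorphic volume form $\vol$ for which there are frames $(e_1,e_2,e_3)$ whose dual coframes satisfy
$$g=2\theta^1\theta^3+(\theta^2)^2,\qquad \vol=\theta^1\wedge\theta^2\wedge\theta^3 .$$
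We call these frames {\it adapted}. Note that $\theta^3=g(e_1,\cdot)$. Every non-zero isotropic vector is the $e_1$ of an adapted frame, and every unit vector is the $e_2$ of one. The adapted frames with a given line $\CC e_1$ are
\begin{equation}\label{gauge}
\big(te_1,\ e_2+ye_1,\ t^{-1}(e_3-ye_2-\tfrac12y^2e_1)\big),\qquad t\in\CC^*,\ y\in\CC .
\end{equation}
The Levi-Civita connection is given by three $1$-forms $a,b,c$:
$$\nabla e_1=a\,e_1+b\,e_2,\qquad \nabla e_2=c\,e_1-b\,e_3,\qquad \nabla e_3=-c\,e_2-a\,e_3 .$$
Thus $\dv e_1=a(e_1)+b(e_2)$ and $\dv e_2=c(e_1)-b(e_3)$. Under \eqref{gauge}, both $b$ and $\theta^3$ are multiplied by $t$. Cartan's structure equations are
\begin{equation}\label{first}
\begin{gathered}
d\theta^1=-a\wedge\theta^1-c\wedge\theta^2,\qquad
d\theta^2=-b\wedge\theta^1+c\wedge\theta^3,\\
d\theta^3=b\wedge\theta^2+a\wedge\theta^3,
\end{gathered}
\end{equation}
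\begin{equation}\label{second}
\Omega^1_1=da+c\wedge b,\qquad \Omega^2_1=db+b\wedge a,\qquad \Omega^1_2=dc+a\wedge c,
\end{equation}
where $\Omega^i_j=\theta^i(R(\cdot,\cdot)e_j)$ and $R$ is the curvature tensor. These identities hold on the bundle of adapted frames. They can therefore be pulled back by frame fields which are only smooth.

We will recognize case (b) as follows. Suppose that in some holomorphic adapted coframe the three forms $d\theta^i$ have constant coefficients and are linearly independent. Then the $e_i$ span a perfect $3$-dimensional Lie algebra, which must be $\sltwo$. So $g$ is locally a left invariant metric on $SL(2,\CC)$.

\subsection{The two cases}
Write the Ricci endomorphism as $2\kappa\,\mathrm{Id}+S$ with $S$ traceless. The function $\kappa$ and the characteristic polynomial of $S$ are holomorphic, hence constant. With $P=S+\frac\kappa2\mathrm{Id}$, we have in dimension $3$
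\begin{equation}\label{curvature}
R(v,w)z=g(w,z)Pv-g(v,z)Pw+g(Pw,z)v-g(Pv,z)w .
\end{equation}
So $g$ has constant curvature if and only if $S\equiv0$.

By an {\it isotropic line} we mean a holomorphic line bundle $L$ on $M$ with a morphism $L\to TM$ which has isotropic image and vanishes only on a set $\Sigma$ of codimension at least $2$.

\begin{lemma}\label{cases}
Suppose that $S\not\equiv0$ and that no finite cover of $M$ has a unit vector field. Then there is an isotropic line $L$ such that $H^0(L^2)\neq0$ and $g(S\cdot,\cdot)$ vanishes on $L^\perp\times L^\perp$ over $M\setminus\Sigma$.
\end{lemma}

\begin{proof}
If $S$ is not nilpotent, then, being traceless, it has a simple eigenvalue. The corresponding eigenline is orthogonal to the other generalized eigenspaces, so it is not isotropic. Its unit vectors give a unit vector field on a cover of degree at most $2$, which is excluded.

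Hence $S^3=0$. Let $T=S^2$ if $S^2\not\equiv0$, and $T=S$ otherwise. As $T$ is symmetric and $T^2=0$, its image is totally isotropic, so of rank at most $1$. Let $L\subset TM$ be the saturation of this image. It is an isotropic line, and by symmetry $T$ is a section of $L\otimes L$ over $M\setminus\Sigma$. This section extends to $M$ by Hartogs' theorem.

Where $T\neq0$ we have $L^\perp=\ker T$. This proves the last assertion if $T=S$. If $T=S^2$, then $\ker T=\operatorname{im}S$ at such points, and $g(S\,Sv,Sw)=g(S^3v,w)=0$.
\end{proof}

In view of Proposition~\ref{wang}, Theorem~\ref{trichotomy} follows from Propositions~\ref{unipotentcase} and~\ref{semisimplecase} below.

\subsection{The Killing algebra}
We first check that this is all we need.

\begin{proof}[Theorem~\ref{trichotomy} implies Theorems~\ref{uniformization} and~\ref{killing}]
In all three cases $g$ is locally homogeneous. In case (a), $\G$ is not solvable and $g$ itself is the required metric.

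Suppose that (a) fails, so that $S$ vanishes nowhere. The isotropy algebra at a point embeds in the annihilator of $S$ in $\mathfrak{so}(3,\CC)$. A subalgebra of dimension at least $2$ contains a Borel subalgebra, and this kills no non-zero vector of the irreducible representation in which $S$ lies. Hence $\dim\G\leq4$. By Levi's theorem, $\G$ is solvable, or is $\sltwo$, or is $\sltwo\oplus\CC$.

In case (b), $\G$ contains the right invariant vector fields of $SL(2,\CC)$, which must then form the derived algebra $[\G,\G]$. At each point, transport the Killing form of $[\G,\G]$ to the tangent space by the evaluation map. This construction is canonical, so it defines a $\G$-invariant metric on all of $M$. Locally it is the bi-invariant metric of $SL(2,\CC)$, which has constant curvature.

In case (c), $\G$ contains a solvable unimodular subalgebra of dimension $3$. The solvable $3$-dimensional subalgebras of $\sltwo\oplus\CC$ are the sums of a Borel subalgebra and $\CC$, and these are not unimodular. So $\G$ is solvable. Finally, $\Gamma\backslash G$ has a flat metric by Proposition~\ref{wang}.
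\end{proof}

\section{Isotropic lines}\label{lines}

Let $L$ be an isotropic line. In this section we use only adapted frames with $e_1\in L$, over $M\setminus\Sigma$. A holomorphic function of the frame which is multiplied by $t^j$ under \eqref{gauge} is a section of $L^{-j}$, and it extends to $M$ by Hartogs' theorem.

\begin{lemma}\label{parallel}
Suppose that $b=\beta\theta^3$ for a constant $\beta$. Then $\Sigma$ is empty, and $\nabla'e_1=(a+\beta\theta^2)e_1$ defines a holomorphic connection on $L$. Moreover
\begin{equation}\label{kundt}
\begin{gathered}
d\theta^2=(c+\beta\theta^1)\wedge\theta^3,\qquad d\theta^3=(a-\beta\theta^2)\wedge\theta^3,\\
\Omega^2_1=-\beta^2\,\theta^2\wedge\theta^3,\qquad \Omega^1_2(e_1,e_2)=-\beta^2 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Define a cross product by $g(v\times w,z)=\vol(v,w,z)$, so that $v\times e_1=\theta^3(v)e_2-\theta^2(v)e_1$. The holomorphic connection $\nabla'_vw=\nabla_vw-\beta\,v\times w$ is defined on all of $M$, and $\nabla'e_1=(a+\beta\theta^2)e_1$. Hence a local generator $X$ of $L$, seen as a vector field, satisfies $\nabla'X=\xi\otimes X$ for a $1$-form $\xi$. This form is holomorphic outside $\Sigma$, so everywhere. A non-zero solution of such a linear system has no zeros, and $\Sigma$ is empty.

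The first three formulas follow from \eqref{first} and \eqref{second}. The last one is the symmetry $g(R(e_1,e_2)e_2,e_3)=g(R(e_2,e_3)e_1,e_2)$.
\end{proof}

We say that $L$ is {\it torsion} if a positive power of $L$ is trivial. In that case $L$ becomes trivial on a finite cover.

\begin{proposition}\label{torsion}
If $H^0(L^k)\neq0$ for some $k>0$, then $L$ is torsion.
\end{proposition}

\begin{remark}
This is the only substitute for local homogeneity that we need. A reader who accepts \cite{D2}, according to which a non-zero holomorphic tensor on $M$ has no zeros, can skip the proof.
\end{remark}

\begin{proof}
Suppose that $L$ is not torsion, so that every section of a positive power of $L$ has zeros. Then
\begin{equation}\label{negative}
H^0(L^{-j})=0\quad\text{for all } j>0 .
\end{equation}
Otherwise, multiplying powers of sections of $L^k$ and of $L^{-j}$ would give a non-zero holomorphic function with zeros. We shall construct a meromorphic $1$-form on a compact curve whose residues have a positive sum.

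\smallskip
{\it Step 1: a foliation and a logarithmic form.}
The function $b(e_1)$ is a section of $L^{-2}$, so it vanishes. Then $b(e_2)$ is a section of $L^{-1}$ and vanishes too. Thus $b=\beta\theta^3$, where $\beta$ is a holomorphic function, hence a constant, and Lemma~\ref{parallel} applies. By \eqref{kundt}, $L^\perp=\ker\theta^3$ is tangent to a foliation. The metric identifies $L$ with its conormal bundle, and the restriction of $\theta^2$ to the leaves does not depend on the frame. If $u$ is a local transverse coordinate, we may take $\theta^3=du$, and then $a=\beta\theta^2$ along the leaves.

Take $k>0$ minimal with $H^0(L^k)\ne0$, and write sections locally as $s=f\,du^k$. The expression $e_1(f)\,du^{k-1}$ does not depend on $u$, so it is a section of $L^{k-1}$. It vanishes: for $k>1$ by minimality, and for $k=1$ because it is the divergence of the vector field $s$. Therefore $s\mapsto e_2(f)\,du^k$ is a well-defined endomorphism of the finite-dimensional space $H^0(L^k)$. Fix an eigenvector $s$, with eigenvalue $\mu$:
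$$df=\mu f\,\theta^2\quad\text{along the leaves.}$$
It follows that the zeros of $s$ form a union of compact leaves $D_i$. Near a point of $D_i=\{u=0\}$ we have $f=u^{m_i}f_0$, where $m_i>0$, the function $f_0$ satisfies the same equation as $f$, and so $f_0$ does not vanish. Put
$$\eta=\nabla's/s=df/f+k(a+\beta\theta^2).$$
This meromorphic $1$-form has its poles on the $D_i$, near which $\eta-m_i\,du/u$ is holomorphic. The form $d\eta$ is holomorphic on $M$. Along the leaves other than the $D_i$,
$$\eta=\nu\theta^2,\qquad\text{where }\nu=\mu+2k\beta .$$

\smallskip
{\it Step 2: Stokes' formula on a compact leaf.}
Let $D=D_1$ and $m=m_1$. Along $D$, the expression $f_0\,du^{k+m}$ does not depend on $u$, and trivializes $L^{k+m}$. On a finite cover $D'$ of $D$, take for $e_1$ a $(k+m)$-th root of it. The possible vectors $e_2$ form an affine line, so we can complete $e_1$ to a smooth adapted frame field along $D'$. On $D'$ we have $\theta^3=0$, the form $\theta^1\wedge\theta^2$ is a holomorphic volume form, and
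$$a=\tau\theta^2,\qquad\text{where }\tau=\beta+\frac{\mu}{k+m}.$$
Equations \eqref{first}, \eqref{second} and \eqref{kundt} give, on $D'$,
\begin{equation}\label{leaf}
d\theta^1=\tau\,\theta^1\wedge\theta^2+\theta^2\wedge c,\qquad
dc=-\beta^2\,\theta^1\wedge\theta^2-\tau\,\theta^2\wedge c .
\end{equation}
Hence $d(c+\tau\theta^1)=(\tau^2-\beta^2)\,\theta^1\wedge\theta^2$, and $\tau^2=\beta^2$ by Lemma~\ref{stokes}.

\smallskip
{\it Step 3: $\mu=0$, and $\eta$ vanishes along the leaves after adding a holomorphic form to it.}
By \eqref{negative}, every vector field $Y$ on $M$ has $\theta^3(Y)=0$.

Suppose first that $M$ has a unit vector field $E$. Changing its sign if necessary, we can take $e_2=E$, also in Step 2. Then $c(e_1)=\beta$ because $\dv E=0$, and \eqref{leaf} gives $d\theta^1=(\tau-\beta)\,\theta^1\wedge\theta^2$ on $D'$. By Lemma~\ref{stokes}, $\tau=\beta$, that is, $\mu=0$. We replace $\eta$ by $\eta-\nu\,g(E,\cdot)$.

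Suppose now that $M$ has no unit vector field. Vector fields have constant norm, so they are all isotropic. Being tangent to $L^\perp$, they lie in $L$. Writing $d\eta=\iota_Y\vol$, we see that $d\eta$ is a multiple of $\theta^2\wedge\theta^3$.

We claim that $\beta\nu=0$. If $\nu\neq0$, let $V$ be the meromorphic vector field dual to $\eta/\nu$. Outside the $D_i$ we can take $e_2=V$, so that $\theta^2=\eta/\nu$. Since $d\theta^2$ is a multiple of $\theta^2\wedge\theta^3$, \eqref{kundt} gives $c(e_1)=-\beta$. Thus $\dv V=-2\beta$, and outside the $D_i$
$$d(\iota_V\vol\wedge\overline{\vol})=-2\beta\,\vol\wedge\overline{\vol}.$$
This also holds on $M$ in the sense of currents. Indeed, the polar part of $\iota_V\vol$ is the product of $du/u$ and a holomorphic $1$-form. The current $d(du/u)$ is a multiple of integration over $D_i$, and $\overline{\vol}$ restricts to zero on $D_i$. Integrating over $M$ gives $\beta=0$, as claimed.

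If $\beta\neq0$, then $\nu=0$, so $\mu=-2k\beta$ and $\tau=\beta(m-k)/(m+k)$. This contradicts $\tau^2=\beta^2$. Hence $\beta=0$, and then $\tau=\mu=\nu=0$.

\smallskip
{\it Step 4: residues.}
Now $\eta$ is a meromorphic section of $L$, and $\Phi=\eta^k/s$ is a function. It is holomorphic outside the $D_i$, and near $D_i$ it is $u^{-k-m_i}$ times a non-vanishing holomorphic function. So $\Phi$ is a non-constant holomorphic map from $M$ to $\mathbb P^1(\CC)$.

Since $\mu=0$, the function $f$ depends only on $u$. The expression $\big(\int_0^uf^{1/k}du\big)^k$ is independent of the choice of $u$ and of the root, and it is $u^{k+m}$ times a non-vanishing holomorphic function. It defines a holomorphic function on a neighbourhood of $D$ which is constant on the leaves and vanishes exactly on $D$. Therefore the leaves close to $D$ are compact, and $\Phi$ is constant on each of them. By analytic continuation, $\eta=h\,d\Phi$ for a meromorphic function $h$ on $M$.

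Let $\pi:M\to C$ be the Stein factorization of $\Phi$, so that $C$ is a compact Riemann surface and $\pi$ has connected fibres. Outside finitely many fibres, $h$ is holomorphic, hence constant on fibres. So $\eta=\pi^*\eta_0$, where $\eta_0$ is a holomorphic $1$-form on the complement of a finite subset of $C$. Near a generic point of a component of an exceptional fibre, $\pi$ has the form $z\mapsto z^e$. Thus $\eta_0$ has at most a simple pole at the corresponding point of $C$, with residue $m_i/e$ if the component is $D_i$, and $0$ if it is none of the $D_i$. The sum of the residues of $\eta_0$ is positive, which is impossible.
\end{proof}

\section{The unipotent case}\label{unipotent}

In this section we prove:

\begin{proposition}\label{unipotentcase}
If no finite cover of $M$ has a unit vector field, then (a) or (b) holds.
\end{proposition}

\subsection{Structure equations}
Assume $S\not\equiv0$, and let $L$ be given by Lemma~\ref{cases}. By Proposition~\ref{torsion}, after passing to a finite cover, $L$ is generated by an isotropic vector field $X$ which vanishes only on $\Sigma$. Let $Q$ be the bundle of adapted frames with $e_1=X$.

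Every vector field $Y$ on $M$ is isotropic, and so is $X+Y$. Hence $Y$ is collinear with $X$, and by Hartogs' theorem $Y\in\CC X$. Dually,
\begin{center}
{\it every holomorphic $1$-form on $M$ is a constant multiple of $\theta^3=g(X,\cdot)$.}
\end{center}
We use this three times. First, $b$ does not depend on the frame in $Q$ and extends across $\Sigma$, so $b=\beta\theta^3$. By Lemma~\ref{parallel}, $X$ has no zeros. Second, $a+\beta\theta^2=\nabla'X/X$ is a global form, so $a=\alpha\theta^3-\beta\theta^2$. Third, the quadratic form $g(S\cdot,\cdot)$ vanishes on $\ker\theta^3$, so it is the product of $\theta^3$ and a holomorphic $1$-form. Thus $S=\rho\,\theta^3\otimes X$. Here $\alpha,\beta,\rho$ are constants and $\rho\neq0$.

By \eqref{curvature},
$$\Omega^1_1=\kappa\,\theta^1\wedge\theta^3,\qquad \Omega^1_2=\kappa\,\theta^1\wedge\theta^2-\rho\,\theta^2\wedge\theta^3,$$
and $\kappa=-\beta^2$ by \eqref{kundt}. So the coframe $(\theta^1,\theta^2,\theta^3,c)$ of $Q$ satisfies
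\begin{equation}\label{U}
\begin{aligned}
d\theta^1&=\theta^2\wedge(c+\beta\theta^1)+\alpha\,\theta^1\wedge\theta^3,\\
d\theta^2&=(c+\beta\theta^1)\wedge\theta^3,\\
d\theta^3&=-2\beta\,\theta^2\wedge\theta^3,\\
dc&=\beta\,\theta^2\wedge(c+\beta\theta^1)+\alpha\,c\wedge\theta^3-\rho\,\theta^2\wedge\theta^3 .
\end{aligned}
\end{equation}
Moreover $\Omega^1_1=da+c\wedge b=-\beta^2\,\theta^1\wedge\theta^3-2\alpha\beta\,\theta^2\wedge\theta^3$, so $\alpha\beta=0$.

\subsection{The case $\beta\neq0$}
Here $\alpha=0$, and \eqref{U} shows that the form $c-\beta\theta^1-\frac{\rho}{2\beta}\theta^3$ is closed. It is non-zero on the fibres of $Q$, so its integral manifolds are local holomorphic sections. In these frames,
$$d\theta^1=-2\beta\,\theta^1\wedge\theta^2+\tfrac{\rho}{2\beta}\,\theta^2\wedge\theta^3,\quad
d\theta^2=2\beta\,\theta^1\wedge\theta^3,\quad
d\theta^3=-2\beta\,\theta^2\wedge\theta^3 .$$
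These three forms are linearly independent, so (b) holds.

\subsection{The case $\beta=0$}\label{planewaves}
We show that $M$ has a unit vector field, contrary to the hypothesis.

\subsubsection*{The local model}
On $\CC^3$, with coordinates $(u,x,v)$, consider
$$g_0=2\,du\,dv+dx^2+(2\alpha v-\rho x^2)\,du^2,\qquad X_0=\partial_v .$$
In the coframe $\big(dv+(\alpha v-\frac\rho2x^2)du,\ dx,\ du\big)$ we have $a=\alpha\,du$, $b=0$ and $c=-\rho x\,du$. So $\nabla X_0=\alpha\,\theta^3\otimes X_0$, the Ricci endomorphism is $\rho\,\theta^3\otimes X_0$, and the bundle $Q$ of this model also satisfies \eqref{U}. Two coframes with the same constant structure coefficients are locally isomorphic, since both are locally the Maurer--Cartan form of the same Lie group. Hence $(M,g,X,\vol)$ is locally isomorphic to the model.

A local automorphism of the model preserves $du$, $\partial_v$, and $dx$ modulo $du$. It therefore has the form $(u+t,\,x+p(u),\,v+q(u,x))$. Substituting in $g_0$, we find that the local automorphisms are the maps
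\begin{equation}\label{automorphism}
(u,x,v)\mapsto\big(u+t,\ x+p(u),\ v-p'(u)x+r(u)\big),
\end{equation}
where $t\in\CC$ and
\begin{equation}\label{ode}
p''+\alpha p'+\rho p=0,\qquad 2r'+2\alpha r=\rho p^2-(p')^2 .
\end{equation}
They all extend to automorphisms of $\CC^3$. So there is a developing map $(u,x,v):\widetilde M\to\CC^3$, which is equivariant for an action of $\Gamma=\pi_1(M)$ by maps \eqref{automorphism}.

\begin{lemma}\label{complete}
The developing map is bijective.
\end{lemma}

\begin{proof}
Let $f:W\to\CC$ be a smooth function on a connected manifold. Suppose that $df$ sends two complete real vector fields to the constant fields $1$ and $i$. Then their flows identify $W$ with $\CC\times f^{-1}(0)$, so $f$ is onto and has connected fibres.

Choose a smooth section of the affine bundle $Q\to M$. Since $M$ is compact, the real vector fields $e_j$ and $ie_j$ lift to complete fields on $\widetilde M$. Apply the remark to $u$ on $\widetilde M$ using $e_3$, then to $x$ on each level set of $u$ using $e_2$, then to $v$ on each level set of $(u,x)$ using $e_1$. The developing map is thus onto, with connected fibres. These fibres are discrete, so they are points.
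\end{proof}

\subsubsection*{The holonomy}
Now $\Gamma$ acts freely on $\CC^3$. Let $\Delta$ be the kernel of the homomorphism $t:\Gamma\to\CC$. Suppose that an element of $\Delta$ has $p\not\equiv0$ and $p(u_0)=0$. Then $p'(u_0)\neq0$ by \eqref{ode}, and this element fixes the point $(u_0,\,r(u_0)/p'(u_0),\,0)$, which is impossible. So for each element of $\Delta$, the function $p$ is either zero or nowhere zero.

The solutions of $p''+\alpha p'+\rho p=0$ without zeros in $\CC$ are multiples of $e^{\lambda u}$, where $\lambda^2+\alpha\lambda+\rho=0$. The map $\gamma\mapsto p$ is additive on $\Delta$, and a group contained in the union of two lines is contained in one of them. So there is one root $\lambda$ such that $p'=\lambda p$ for all elements of $\Delta$. Let $\lambda'$ be the other root, possibly equal to $\lambda$. It is not zero, since $\lambda\lambda'=\rho$.

Consider the unit vector fields
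$$E_z=\partial_x-(\lambda x+ze^{\lambda'u})\,\partial_v,\qquad z\in\CC .$$
For any map \eqref{automorphism} we have $p'-\lambda p=we^{\lambda'u}$ for some $w\in\CC$, and this map sends $E_z$ to $E_{e^{-\lambda't}(z+w)}$. Thus $\Gamma$ acts on the parameter $z$ by affine maps. The subgroup $\Delta$ acts trivially, so these affine maps commute.

Some element of $\Gamma$ has $|e^{\lambda't}|\neq1$, for otherwise the unbounded function $\operatorname{Re}(\lambda'u)$ would descend to $M$. This element has a unique fixed point $z$, which is then fixed by all of $\Gamma$. So $E_z$ descends to a unit vector field on $M$. This contradiction proves Proposition~\ref{unipotentcase}. \qed

\section{The semi-simple case}\label{semisimple}

It remains to prove:

\begin{proposition}\label{semisimplecase}
If $M$ has a unit vector field $E$ and no finite cover of $M$ is parallelizable, then (a) or (b) holds.
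\end{proposition}

\subsection{Structure equations}
Let $Q$ be the $\CC^*$-bundle of adapted frames with $e_2=E$. The vectors $e_1$ and $e_3$ span isotropic lines $L$ and $L^{-1}$, and $TM=L\oplus\CC E\oplus L^{-1}$. If $L$ were torsion, a finite cover of $M$ would be parallelizable. Applying Proposition~\ref{torsion} to $L$ and to $L^{-1}$, we get
\begin{equation}\label{nosections}
H^0(L^j)=0\ \text{ for all } j\neq0,\qquad\text{and so}\qquad H^0(TM)=\CC E .
\end{equation}
The same holds on every finite cover.

The change of frame $(te_1,E,t^{-1}e_3)$ turns $(a,b,c)$ into $(a+dt/t,\,tb,\,t^{-1}c)$. The components of $b$ and $c$ are therefore sections of powers of $L$. By \eqref{nosections} they vanish, except for $b(e_3)$ and $c(e_1)$, which are constants. These constants are equal because $\dv E=0$. So $b=\beta\theta^3$ and $c=\beta\theta^1$.

The form $\omega=a-\beta\theta^2$ is a holomorphic connection on $Q$. By \eqref{nosections} again, its curvature has only one component, which is a constant $\delta$. Thus
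\begin{equation}\label{SS}
d\theta^1=-\omega\wedge\theta^1,\quad d\theta^2=2\beta\,\theta^1\wedge\theta^3,\quad d\theta^3=\omega\wedge\theta^3,\quad d\omega=\delta\,\theta^1\wedge\theta^3 .
\end{equation}

Choose a Hermitian norm on $L$. The real $1$-form $\zeta=\omega+\overline\omega-d\log\|e_1\|^2$ does not depend on the frame, so it is defined on $M$. By \eqref{SS},
$$d\big(\zeta\wedge\theta^2\wedge\overline{\vol}\big)=\big(2\beta\,\zeta(E)-\delta\big)\,\vol\wedge\overline{\vol},$$
where $\zeta(E)$ is the value on $E$ of the $(1,0)$-part of $\zeta$. Denote by $\langle\cdot\rangle$ the mean over $M$ with respect to $\vol\wedge\overline{\vol}$. Stokes' formula gives
\begin{equation}\label{mean}
\delta=2\beta\,\langle\zeta(E)\rangle .
\end{equation}

If $\beta=0$, then $\delta=0$. There are then local frames with $\omega=0$. Their coframes are closed, so $g$ is flat and (a) holds.

If $\beta\delta\neq0$, the connection $\omega-\frac{\delta}{2\beta}\theta^2$ is flat, so there are local frames with $\omega=\frac{\delta}{2\beta}\theta^2$. In these frames the $d\theta^i$ have constant coefficients and are linearly independent, so (b) holds.

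\subsection{The case $\beta\neq0$, $\delta=0$}\label{heisenberg}
Here $g$ is locally a left invariant metric on $Heis$. We shall contradict \eqref{nosections}.

The connection $\omega$ is flat, and its holonomy is a finitely generated subgroup of $\CC^*$. After passing to a finite cover, we may assume that this subgroup is torsion-free. Call a local frame {\it flat} if $\omega=0$ in it. In a flat frame, $\theta^1$ and $\theta^3$ are closed, and all three $\theta^i$ have zero Lie derivative along $E$. So the flow $\phi^t$ of $E$, for $t\in\CC$, preserves $g$ and $\vol$, and acts on $L$ by parallel transport along its orbits.

\begin{lemma}\label{elliptic}
The maps $\phi^t$ form a compact group, which acts freely on $M$.
\end{lemma}

\begin{proof}
In a flat frame $\zeta=-d\log\|e_1\|^2$. Hence
$$\log\big\|D_x\phi^t|_L\big\|^2=-\int_0^12\operatorname{Re}\big(t\,\zeta(E)\big)\big(\phi^{\sigma t}(x)\big)\,d\sigma .$$
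By \eqref{mean}, $\langle\zeta(E)\rangle=0$. Since the flow preserves the volume, the left-hand side has mean zero, so it vanishes at some point $x$. In other words, every $\phi^t$ sends some point of the compact set $Q_1=\{\|e_1\|=1\}\subset Q$ into $Q_1$.

The isometry group of a connected Riemannian manifold, complete or not, is a Lie group acting properly (see \cite[Ch.~I, \S4 and Ch.~VI, \S3]{KN}). Let $K$ be the group of diffeomorphisms of $Q$ preserving the coframe $(\theta^1,\theta^2,\theta^3,\omega)$. It is a closed group of isometries of the metric $\sum|\theta^i|^2+|\omega|^2$, so it is also a Lie group acting properly. Its elements are lifts of biholomorphisms of $M$, and it contains the lifts of the $\phi^t$. Since $H^0(TM)=\CC E$, its identity component is exactly $K^0=\{\phi^t\}$. By properness and the first paragraph, $K^0$ is compact.

As $E$ has no zeros, the stabilizer in $K^0$ of a point $x\in M$ is finite. An element of it acts on $L_x$ by a root of unity which belongs to the holonomy of $\omega$, hence trivially. It is thus an isometry with trivial differential at $x$, so it is the identity.
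\end{proof}

The quotient $N=M/K^0$ is a compact complex surface. In flat frames, $\theta^1$ and $\theta^3$ are closed and vanish on $E$, so they descend to local coframes of $N$. The transition matrices are constant, of the form $\mathrm{diag}(t^{-1},t)$. Hence $TN$ is flat and the canonical bundle of $N$ is trivial. Noether's formula gives
$$2-h^{0,1}(N)=\chi(\mathcal O_N)=\tfrac1{12}\big(c_1^2(N)+c_2(N)\big)=0 .$$
Every compact complex surface satisfies $h^{1,0}\geq h^{0,1}-1$ \cite[Ch.~IV, \S2]{BHPV}. So $N$ has a non-zero holomorphic $1$-form. Its pull-back to $M$ is dual to a non-zero vector field orthogonal to $E$, which contradicts \eqref{nosections}.

This proves Proposition~\ref{semisimplecase}, and with it Theorems~\ref{trichotomy}, \ref{killing} and~\ref{uniformization}. \qed

\end{document}
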